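\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\bu}{\mathbf u}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\br}{\mathbf r}
\newcommand{\tu}{\tilde{\mathbf u}}
\newcommand{\td}{\tilde{\mathbf d}}
\newcommand{\tbh}{\tilde{\mathbf h}}

\title[Strong Solutions to Liquid Crystal Flow]
{A Short Proof of Local and Global Existence\\ for the Incompressible Flow of Liquid Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

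\begin{document}

\begin{abstract}
The simplified Ericksen--Leslie system is studied in a bounded smooth domain
of $\R^3$. A short proof is given of the theorem of Li and Wang on local strong
solutions with large data and global strong solutions with small data. That
theorem needs a correction: the regularity it asserts holds up to the initial
time if and only if the initial director belongs to $B^{3-2/p}_{q,p}$, rather
than $B^{3-3/p}_{q,p}$, and satisfies the boundary condition. For positive
times it holds for all the original data. The proof is one contraction in
complex time, and Cauchy's formula takes the place of maximal regularity.
Weak-strong uniqueness is also proved.
\end{abstract}
\maketitle

\section{Introduction}

A nematic liquid crystal flows like a fluid, while its rod-like molecules
keep a preferred direction at each point. In the simplified form of the
Ericksen--Leslie theory (see \cite{Lin,LL}), with the physical constants
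normalized to one, its motion is described by
\begin{subequations}\label{sys}
\begin{align}
&\partial_t\bu+\bu\cdot\nabla\bu-\Delta\bu+\nabla P
   =-\nabla\cdot(\nabla\bd\odot\nabla\bd),\label{sys1}\\
&\partial_t\bd+\bu\cdot\nabla\bd=\Delta\bd+|\nabla\bd|^2\bd,\label{sys2}\\
&\nabla\cdot\bu=0.
\end{align}
\end{subequations}
The unknowns are the velocity $\bu\in\R^3$, the director $\bd\in\mathbb S^2$
and the pressure $P$, and
$(\nabla\bd\odot\nabla\bd)_{ij}=\partial_i\bd\cdot\partial_j\bd$. We pose
\eqref{sys} in a bounded smooth domain $\Omega\subset\R^3$, with outer normal
$\nu$, under the conditions
\begin{equation}\label{ibc}
(\bu,\bd)|_{t=0}=(\bu_0,\bd_0),\qquad
(\bu,\partial_\nu\bd)|_{\partial\Omega}=(0,0).
\end{equation}

Global weak solutions were constructed by Lin--Liu \cite{LL} for the
Ginzburg--Landau approximation, and by Lin--Lin--Wang \cite{LLW} for
\eqref{sys} in two dimensions. In three dimensions, Li--Wang
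\cite[Theorem 2.1]{LW} stated the local existence of a unique solution with
$(\bu,\bd)\in L^p(0,T;W^{2,q}\times W^{3,q})$, and its global existence for
small data, when
\[
p\ge\tfrac32,\qquad q>3,\qquad \tfrac2p+\tfrac3q>1,\qquad
\bu_0\in D_{A_q}^{1-1/p,p},\qquad \bd_0\in B^{3-3/p}_{q,p}.
\]
Hieber--Nesensohn--Pr\"uss--Schade \cite{HNPS} pointed out that the proof
relies on an incorrect estimate for the heat equation. They obtained local and
global solutions with $\bd\in L^p(0,T;W^{2,q})$, in the opposite range
$\frac2p+\frac3q<1$, from maximal regularity, quasilinear parabolic theory and
the generalized principle of linearized stability. The work closest to ours is
that of Choudhury--Hussein--Tolksdorf \cite{CHT}. They use a Kato iteration in
three coupled unknowns (the velocity, the mean of the director and its
mean-free part) to construct mild solutions, even in Lipschitz domains and for
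critical data in $L^3\times W^{1,3}$. They then use maximal regularity to
obtain regularity in spaces of lower order than those of \cite{LW}.

Our aim is a short proof of the theorem of \cite{LW}. As printed, that
theorem is false (Remark \ref{counter}). We prove its conclusion for every
initial datum for which the conclusion is true, and we identify these data. For
the remaining data, existence and uniqueness still hold, and the stated
regularity fails only at $t=0$.

We write the problem as $U'+AU=F(U)$ in $L^q_\sigma\times W^{1,q}$. In this
space the Leibniz rule controls all the nonlinear terms. We then solve for the
force $f=F(U)$, as a holomorphic function of $t$ in a sector, with an
integrable weight. One inequality, \eqref{cond} below, makes the map a
contraction both for short times and for small data, and the mean of the
director needs no equation of its own. Finally, Cauchy's formula bounds the
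time derivative, and the equation then bounds the highest space derivatives.
Neither maximal regularity nor quasilinear or stability theory is used.

Several of these ideas are borrowed. Iteration with time weights goes back to
Fujita--Kato \cite{FK}, and complex time for semilinear equations to Masuda
\cite{Ma} and Hayden--Massey \cite{HM}. Placing $\bu$ and $\nabla\bd$ in the
same Lebesgue space follows \cite{CHT}, and we claim no novelty for the
existence of mild solutions. The argument for $|\bd|=1$ is that of
\cite{LW,HNPS}. Weak-strong uniqueness is proved by Serrin's relative energy
method \cite{Se}; see \cite{EL,La} for its use in Ericksen--Leslie models.

Section 2 contains the statements, and Section 3 the linear and nonlinear
estimates. Local and global existence are proved in Sections 4 and 5.
Section 6 treats weak-strong uniqueness and is not needed for the existence
theorem.

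\section{Main Results}

Throughout, $\frac32\le p<\infty$ and $3<q<\infty$; no further relation between
$p$ and $q$ is assumed. Let $L^q_\sigma$ be the closure in $L^q(\Omega)^3$ of
the divergence-free test fields, $\PP$ the Helmholtz projection onto it, and
$A_q=-\PP\Delta$ the Stokes operator, with
$D(A_q)=W^{2,q}\cap W^{1,q}_0\cap L^q_\sigma$. A subscript $\nu$ on a function
space indicates the condition $\partial_\nu\bd=0$ on $\partial\Omega$. Set
\[
X=L^q_\sigma\times W^{1,q}(\Omega)^3,\qquad
D=D(A_q)\times W^{3,q}_\nu(\Omega)^3,
\]
and recall that
\[
D_{A_q}^{1-1/p,p}=(L^q_\sigma,D(A_q))_{1-1/p,p},\qquad
B^{3-3/p}_{q,p}=(L^q,W^{3,q})_{1-1/p,p}\hookrightarrow W^{1,q}.
\]
(For $p=\frac32$ the embedding holds because $p\le2\le q$.) Thus $X$ contains
all the data of \cite{LW}. The first class below is the one used there.

\begin{Definition}
Let $0<T<\infty$, and normalize the pressure by $\int_\Omega P\,dx=0$. The
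space $M^{p,q}_T$ consists of the triplets $(\bu,\bd,P)$ with
\begin{gather*}
\bu\in C([0,T];D_{A_q}^{1-1/p,p})\cap L^p(0,T;D(A_q)),\\
\bd\in C([0,T];B^{3-3/p}_{q,p})\cap L^p(0,T;W^{3,q}),\\
\partial_t\bu,\ \partial_t\bd\in L^p(0,T;L^q),\qquad P\in L^p(0,T;W^{1,q}).
\end{gather*}
A solution of \eqref{sys}--\eqref{ibc} is \emph{regular} on $[0,T]$ if
\begin{gather*}
(\bu,\bd)\in C([0,T];X)\cap C^1((0,T];X)\cap C((0,T];D),\\
(\bu,\nabla\bd)\in L^1(0,T;W^{1,\infty}),\qquad P\in C((0,T];W^{1,q}).
\end{gather*}
\end{Definition}

A regular solution has all the properties defining $M^{p,q}_T$ on each interval
$[\varepsilon,T]$, $\varepsilon>0$. The existence theorem is the following.

\begin{Theorem}\label{T1}
Let $(\bu_0,\bd_0)\in X$, let $\be\in\R^3$ with $|\be|\le1$, and put
\[
m=\|\bu_0\|_{L^q}+\|\bd_0-\be\|_{W^{1,q}}.
\]
\begin{enumerate}
\item There is $T_0>0$, depending only on $\Omega$, $q$ and an upper bound for
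$m$, such that \eqref{sys}--\eqref{ibc} has a unique regular solution on
$[0,T_0]$. If $|\bd_0|=1$, then $|\bd|=1$.
\item There is $\delta_0=\delta_0(\Omega,q)>0$ such that, if $m\le\delta_0$,
the same holds on $[0,T]$ for every $T>0$.
\item Suppose that
\begin{equation}\label{trace}
\bu_0\in D_{A_q}^{1-1/p,p},\qquad \bd_0\in B^{3-2/p}_{q,p},\qquad
\partial_\nu\bd_0|_{\partial\Omega}=0.
\end{equation}
Then the solution in {\rm(1)} lies in $M^{p,q}_{T_0}$, the solution in
{\rm(2)} lies in $M^{p,q}_T$ for every $T$, and each is the only solution in
its space. If \eqref{trace} fails, there is no solution in $M^{p,q}_T$ for any
$T>0$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{counter}
Take $\varphi\in B^{3-3/p}_{q,p}\setminus B^{3-2/p}_{q,p}$ with compact support
in $\Omega$ and small norm, and set $\bu_0=0$,
$\bd_0=(\varphi,0,\sqrt{1-\varphi^2})$. Since $3-\frac3p>\frac3q$, the space
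$B^{3-3/p}_{q,p}$ is a Banach algebra. Hence $\bd_0$ belongs to it, has unit
length, is constant near $\partial\Omega$, and is as close to $(0,0,1)$ as we
please. These data satisfy the hypotheses of \cite[Theorem 2.1(1)]{LW}, but by
part (3) they admit no solution in any $M^{p,q}_T$.
\end{Remark}

\begin{Remark}
We have
$m\le C\big(\|\bu_0\|_{D_{A_q}^{1-1/p,p}}+\|\bd_0-\be\|_{B^{3-3/p}_{q,p}}\big)$,
so the smallness condition of \cite{LW} is covered by the case $\be=0$. That
condition cannot be met by a unit field once the threshold is small. For a unit
field one takes $\be=\bd_0(x_0)$ with $x_0\in\Omega$, and Morrey's inequality
gives $m\le C(\|\bu_0\|_{L^q}+\|\nabla\bd_0\|_{L^q})$. No smallness is
required in the norms of \eqref{trace}.
\end{Remark}

By a \emph{weak solution} on $[0,T]$ we mean a pair
\[
\tu\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1_0),\qquad
\td\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2),
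\]
with $|\td|=1$, weakly continuous in time in $L^2\times H^1$, which satisfies
\eqref{ibc}, solves \eqref{sys} in distributions with some pressure, and obeys
for almost every $t$ the energy inequality
\begin{equation}\label{energy}
\begin{split}
\tfrac12\|(\tu,\nabla\td)(t)\|_{L^2}^2
&+\int_0^t\Big(\|\nabla\tu\|_{L^2}^2
+\big\|\Delta\td+|\nabla\td|^2\td\big\|_{L^2}^2\Big)ds\\
&\le\tfrac12\|(\bu_0,\nabla\bd_0)\|_{L^2}^2 .
\end{split}
\end{equation}
The next result contains \cite[Theorem 2.2]{LW}.

\begin{Theorem}\label{T2}
Let $|\bd_0|=1$, and let $(\bu,\bd,P)$ be a solution that is regular on $[0,T]$
or lies in $M^{p,q}_T$. Then every weak solution with the same data equals
$(\bu,\bd)$ on $[0,T]$.
\end{Theorem}

\section{Linear and Nonlinear Estimates}

All spaces are now complexified. For $U=(\bu,\bw)\in X$ write
\[
\|U\|=\|\bu\|_{L^q}+\|\bw\|_{W^{1,q}},\qquad
[U]=\|(\bu,\nabla\bw)\|_{W^{1,\infty}},
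\]
and let $Y=\{U\in X:[U]<\infty\}$, with norm $\|U\|+[U]$. Then
$D\hookrightarrow Y$. Put $A(\bu,\bw)=(A_q\bu,-\Delta\bw)$ on $D$. In this
section and in Section 4.1, constants do not depend on the data, on $\be$ or on
the length of the time interval.

We recall three classical facts. None of them concerns an evolution equation
with a forcing term.

\smallskip
(a) The projection $\PP$ is bounded on $L^q$, and $(I-\PP)g$ is the gradient of
a mean-free function with $W^{1,q}$ norm at most $C\|g\|_{L^q}$ \cite{FM}. The
operator $-A_q$ generates an exponentially decaying analytic semigroup on
$L^q_\sigma$, and its graph norm is equivalent to the $W^{2,q}$ norm \cite{Gi}.

(b) The Neumann Laplacian $\Delta_N$, with domain $W^{2,q}_\nu$, generates a
bounded analytic semigroup on $L^q$. It fixes constants and decays
exponentially on mean-free functions (see \cite[Chapter 3]{Lu}). Since
$W^{1,q}=[L^q,W^{2,q}_\nu]_{1/2}$ \cite[\S4.3.3]{Tr}, the same is true on
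$W^{1,q}$. There the generator has domain
$\{\bw\in W^{2,q}_\nu:\Delta\bw\in W^{1,q}\}=W^{3,q}_\nu$, by elliptic
regularity.

(c) Let $X_p=(X,D)_{1-1/p,p}$ and
$\mathcal W_T=W^{1,p}(0,T;X)\cap L^p(0,T;D)$, $T<\infty$. The trace theorem
(see \cite[\S\S1.2, 2.2]{Lu}) says that
\begin{equation}\label{tr}
\mathcal W_T\hookrightarrow C([0,T];X_p),\qquad
e^{-tA}V\in\mathcal W_T\quad\text{for }V\in X_p.
\end{equation}
Moreover $X_p$ is the space described by \eqref{trace}. Indeed, by
\cite[\S4.3.3]{Tr}, $W^{1,q}$ and $W^{3,q}_\nu$ are the complex interpolation
spaces of orders $\frac14$ and $\frac34$ between $L^q$ and $D(\Delta_N^2)$.
Reiteration and the same reference give
\[
(W^{1,q},W^{3,q}_\nu)_{1-1/p,p}=(L^q,D(\Delta_N^2))_{(3-2/p)/4,\,p}
=\{\bw\in B^{3-2/p}_{q,p}:\partial_\nu\bw=0\},
\]
because $1<3-\frac2p-\frac1q<3$.

\smallskip
By (a) and (b) there is $\theta\in(0,\frac\pi2)$ such that $e^{-tA}$ is
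bounded on $X$ and holomorphic with values in $\mathcal L(X,D)$ in the sector
$\Sigma=\{t\ne0:|\arg t|<\theta\}$. If $V^\circ$ denotes $V$ with the mean of
its second component removed, then for some $\omega>0$,
\begin{equation}\label{decay}
\|e^{-tA}V^\circ\|+|t|\,\|e^{-tA}V^\circ\|_D\le Ce^{-\omega|t|}\|V\|,
\qquad t\in\Sigma.
\end{equation}
Define
\[
\alpha=\frac12+\frac3{2q}<1,\qquad k(s)=\frac1{s^\alpha(1+s)},\qquad
\kappa(T)=\int_0^Tk(s)\,ds .
\]
Note that $\kappa(T)\to0$ as $T\to0$, and that $\kappa(\infty)<\infty$.

\begin{Lemma}\label{lin}
For $t\in\Sigma$,
\begin{equation}\label{semi}
[e^{-tA}V]\le Ck(|t|)\|V\|,\qquad
[e^{-tA}V]\le C|t|^{-\alpha/p}\|V\|_{X_p}.
\end{equation}
\end{Lemma}

\begin{proof}
The Gagliardo--Nirenberg inequality
$\|z\|_{W^{1,\infty}}\le C\|z\|_{L^q}^{1-\alpha}\|z\|_{W^{2,q}}^{\alpha}$ gives
$[V]\le C\|V\|^{1-\alpha}\|V\|_D^\alpha$. As $[e^{-tA}V]=[e^{-tA}V^\circ]$, the
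first bound follows from \eqref{decay}. The second follows by interpolation
between $[e^{-tA}V]\le C|t|^{-\alpha}\|V\|$ and $[e^{-tA}V]\le C\|V\|_D$.
\end{proof}

With $U=(\bu,\bw)=(\bu,\bd-\be)$ and $U_0=(\bu_0,\bd_0-\be)$, applying $\PP$ to
\eqref{sys1} turns the problem into
\begin{equation}\label{abs}
U'+AU=F(U),\qquad U(0)=U_0,
\end{equation}
where
\[
F(U)=\big(-\PP\,\nabla\cdot(\bu\otimes\bu+\nabla\bw\odot\nabla\bw),\
-\bu\cdot\nabla\bw+(\nabla\bw:\nabla\bw)(\be+\bw)\big).
\]
All products are taken without complex conjugation.

\begin{Lemma}\label{non}
The map $F:Y\to X$ is holomorphic. If $\|U\|,\|V\|\le R$, then
\begin{equation}\label{lip}
\|F(U)-F(V)\|\le C(1+R)\big(R\,[U-V]+([U]+[V])\|U-V\|\big).
\end{equation}
Moreover,
\begin{equation}\label{grow}
\|F(U)\|\le C(1+R)R\,[U],\qquad \|\nabla\bw\|_{L^\infty}^2\le CR\,[U].
\end{equation}
\end{Lemma}

\begin{proof}
The Leibniz rule gives
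\[
\|ab\|_{W^{1,q}}\le C\big(\|a\|_{L^q}\|b\|_{W^{1,\infty}}
+\|a\|_{W^{1,\infty}}\|b\|_{L^q}\big).
\]
Hence any product $Q(U)$ of two components of $(\bu,\nabla\bw)$ satisfies
\begin{gather*}
\|Q(U)\|_{W^{1,q}}\le CR\,[U],\\
\|Q(U)-Q(V)\|_{W^{1,q}}\le C\big(R\,[U-V]+([U]+[V])\|U-V\|\big).
\end{gather*}
The first component of $F$ is obtained from such products by the bounded map
$\PP\nabla\cdot:W^{1,q}\to L^q_\sigma$. The second consists of such products,
some of them multiplied by $\be+\bw$. Since $W^{1,q}$ is an algebra contained
in $L^\infty$, \eqref{lip} and \eqref{grow} follow. The same bounds show that
$F$ is a sum of bounded bilinear and trilinear maps on $Y$, so it is
holomorphic.
\end{proof}

\section{Local Existence}

We construct a solution of \eqref{abs} by contraction, check that it is regular
and unique, and then examine it near $t=0$.

\subsection{Construction of the solution}
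Fix $0<T_*\le\infty$, and write $\kappa=\kappa(T_*)$ and
$\Sigma_*=\Sigma\cap\{|t|<T_*\}$. Let $\mathcal H$ be the Banach space of
holomorphic maps $f:\Sigma_*\to X$ that are real for real $t$ and satisfy
\[
\|f\|_*:=\sup_{t\in\Sigma_*}\frac{\|f(t)\|}{k(|t|)}<\infty.
\]
For $f\in\mathcal H$ put
\[
Sf(t)=\int_0^te^{-(t-s)A}f(s)\,ds
=t\int_0^1e^{-(1-\sigma)tA}f(\sigma t)\,d\sigma .
\]
The last integrand is holomorphic in $t$ with values in $Y$. By \eqref{semi},
its $Y$ norm is $O(\sigma^{-\alpha}(1-\sigma)^{-\alpha})$, locally uniformly in
$t$. Hence $Sf:\Sigma_*\to Y$ is holomorphic. Since $k$ decreases and
$k(r/2)\le4k(r)$,
\[
\int_0^rk(r-s)k(s)\,ds\le2k(r/2)\int_0^{r/2}k(s)\,ds\le8\kappa\,k(r),
\qquad 0<r<T_*.
\]
Therefore
\begin{equation}\label{S}
\|Sf(t)\|\le C\kappa\|f\|_*,\qquad [Sf(t)]\le C\kappa\,k(|t|)\|f\|_* .
\end{equation}

Let $U_f(t)=e^{-tA}U_0+Sf(t)$, and recall that $\|U_0\|=m$. On the ball
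$\|f\|_*\le m/\kappa$, \eqref{semi} and \eqref{S} give
\begin{equation}\label{ball}
\|U_f(t)\|\le Cm,\qquad [U_f(t)]\le Cm\,k(|t|).
\end{equation}
As $U_f-U_g=S(f-g)$, Lemma \ref{non} shows that, for $f,g$ in this ball,
$F(U_f)\in\mathcal H$ and
\begin{gather*}
\|F(U_f)\|_*\le C_1m^2(1+m),\\
\|F(U_f)-F(U_g)\|_*\le C_1\kappa\,m(1+m)\|f-g\|_*,
\end{gather*}
with $C_1=C_1(\Omega,q)$. Thus $f\mapsto F(U_f)$ is a contraction of the ball
into itself as soon as
\begin{equation}\label{cond}
2C_1\,\kappa(T_*)\,m(1+m)\le1 .
\end{equation}
For any $m$ this holds when $T_*$ is small, and we then take $T_0=T_*/2$.

In the rest of the section $T_*$ is any value in $(0,\infty]$ satisfying
\eqref{cond}, and $0<T<T_*$. We denote the fixed point by $f$, and set $U=U_f$
and $W=Sf$. Constants may now depend on the solution.

\subsection{The fixed point is a regular solution}
Since $k$ is integrable, $U\in C([0,T];X)\cap L^1(0,T;Y)$ and $U(0)=U_0$. Being
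holomorphic, $W$ is smooth in $X$ for $t>0$. As $h\downarrow0$,
\[
\frac{e^{-hA}-I}hW(t)=\frac{W(t+h)-W(t)}h
-\frac1h\int_t^{t+h}e^{-(t+h-s)A}f(s)\,ds\longrightarrow W'(t)-f(t).
\]
So $W(t)\in D$ and
\begin{equation}\label{AW}
AW=f-W'.
\end{equation}
Hence $U\in C^1((0,T];X)\cap C((0,T];D)$, and $U$ solves \eqref{abs}. Define the
mean-free pressure by
\[
\nabla P=(I-\PP)\big(\Delta\bu-\nabla\cdot(\bu\otimes\bu
+\nabla\bd\odot\nabla\bd)\big).
\]
Then $(\bu,\bd,P)$ is a regular solution, and by (a) and the product estimate
in Lemma \ref{non},
\begin{equation}\label{P}
\|P(t)\|_{W^{1,q}}\le C\|U(t)\|_D.
\end{equation}

For any regular solution, \eqref{sys2} shows that $\phi=|\bd|^2-1$ satisfies
\[
\partial_t\phi+\bu\cdot\nabla\phi-\Delta\phi=2|\nabla\bd|^2\phi,\qquad
\partial_\nu\phi=0.
\]
Thus $\frac d{dt}\|\phi\|_{L^2}^2\le4\|\nabla\bd\|_{L^\infty}^2\|\phi\|_{L^2}^2$,
and $\|\nabla\bd\|^2_{L^\infty}$ is integrable in time by \eqref{grow}. If
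$|\bd_0|=1$, Gr\"onwall's inequality gives $|\bd|=1$.

\subsection{Uniqueness}
In this subsection $T>0$ is arbitrary. Call
$V\in C([0,T];X)\cap L^1(0,T;Y)$ a \emph{mild solution} if
$V=e^{-tA}U_0+SF(V)$. Note that $F(V)\in L^1(0,T;X)$ by \eqref{grow}. Regular
solutions are mild: apply Duhamel's formula on $[\varepsilon,t]$ and let
$\varepsilon\to0$.

A solution in $M^{p,q}_T$ gives $V\in C([0,T];X)\cap L^p(0,T;D)$. By
\eqref{grow}, $F(V)\in L^p(0,T;X)$, so \eqref{abs} yields $V\in\mathcal W_T$.
Hence $V$ is mild too. Moreover $U_0\in X_p$ by \eqref{tr}, which proves that
\eqref{trace} is necessary.

Let $V_1,V_2$ be mild solutions, bounded by $R$ in $X$, and set
$G=\int_0^\tau\|F(V_1)-F(V_2)\|\,dt$. By Duhamel's formula and \eqref{semi},
\[
\sup_{[0,\tau]}\|V_1-V_2\|\le CG,\qquad
\int_0^\tau[V_1-V_2]\,dt\le C\kappa(\tau)G .
\]
Integrating \eqref{lip}, we find
\[
G\le C(1+R)\Big(R\,\kappa(\tau)+\int_0^\tau([V_1]+[V_2])\,dt\Big)G .
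\]
For small $\tau$ this forces $G=0$, so $V_1=V_2$ on $[0,\tau]$. By absolute
continuity of the integral, the step can be repeated with a fixed $\tau$ until
$T$ is reached. The pressure is then determined by \eqref{sys1}.

\subsection{Regularity up to the initial time}
Assume \eqref{trace}, that is, $U_0\in X_p$, and let $\beta=\alpha/p$. We claim
that
\begin{equation}\label{boot}
\|f(t)\|\le C|t|^{-\beta}\qquad\text{for }t\in\Sigma_*,\ |t|\le1.
\end{equation}
Suppose this holds with some exponent $\gamma\in(0,1)$ in place of $\beta$, as
it does with $\gamma=\alpha$. Then \eqref{grow}, \eqref{ball} and \eqref{semi}
give
\[
\|f(t)\|\le C[U(t)]\le C|t|^{-\beta}
+C\int_0^{|t|}(|t|-s)^{-\alpha}s^{-\gamma}\,ds
\le C|t|^{-\max\{\beta,\ \gamma-(1-\alpha)\}}.
\]
Each step lowers the exponent by $1-\alpha$ until it reaches $\beta$, which
proves \eqref{boot}.

Integration of \eqref{boot} gives $\|W(t)\|\le C|t|^{1-\beta}$. For small real
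$t$, apply Cauchy's formula on the circle with center $t$ and radius
$\frac t2\sin\theta$. Together with \eqref{AW}, it yields
\[
\|W'(t)\|+\|AW(t)\|\le Ct^{-\beta}.
\]
Since $\beta p=\alpha<1$, we get $W\in\mathcal W_T$. By \eqref{tr},
\[
U=e^{-tA}U_0+W\in\mathcal W_T\subset C([0,T];X_p).
\]
As $X_p\hookrightarrow D_{A_q}^{1-1/p,p}\times B^{3-3/p}_{q,p}$, this and
\eqref{P} show that $(\bu,\bd,P)\in M^{p,q}_T$. We have proved part (1) of
Theorem \ref{T1}, and part (3) for the local solution.

\section{Global Existence}

Because $\kappa(\infty)$ is finite, we may set
\[
\delta_0=\min\Big\{1,\ \frac1{4C_1\kappa(\infty)}\Big\}.
\]
If $m\le\delta_0$, then \eqref{cond} holds with $T_*=\infty$. All of Section 4
then applies for every $T>0$. This proves part (2) and the rest of part (3),
and finishes the proof of Theorem \ref{T1}. \qed

\section{Weak-Strong Uniqueness}

We now prove Theorem \ref{T2}. A solution in $M^{p,q}_T$ is regular: it is mild
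and bounded in $X$, so we may restart it at any time, with a uniform $T_0$, and
use Section 4.3. We therefore assume that $(\bu,\bd,P)$ is regular. Then
$|\bd|=1$. Put $U=(\bu,\bd)$ and $\lambda(t)=1+[U(t)]\in L^1(0,T)$. By
\eqref{grow} and the boundedness of $U$ in $X$,
\begin{equation}\label{lam}
\|\nabla\bd\|_{L^3}\le C,\qquad \|\nabla\bd\|_{L^\infty}^2\le C\lambda .
\end{equation}
Let $(\tu,\td)$ be a weak solution, write $(\cdot,\cdot)$ for the $L^2$ inner
product, and set
\begin{gather*}
\bh=\Delta\bd+|\nabla\bd|^2\bd,\qquad \tbh=\Delta\td+|\nabla\td|^2\td,\\
\bv=\tu-\bu,\qquad \br=\td-\bd,\qquad \bg=\tbh-\bh,\qquad
E=\|\bv\|_{L^2}^2+\|\br\|_{H^1}^2 .
\end{gather*}
Since $|\bd|=1$, the field $\bh$ is the component of $\Delta\bd$ orthogonal to
$\bd$, and likewise for $\tbh$. In particular
\[
\|\bh\|_{L^\infty}\le C\lambda,\qquad (\bh,\Delta\bd)=\|\bh\|_{L^2}^2,\qquad
(\tbh,\Delta\td)=\|\tbh\|_{L^2}^2 .
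\]

The equations give $\partial_t\tu\in L^{4/3}(0,T;(H^1_0\cap L^2_\sigma)')$ and
$\partial_t\td\in L^2(0,T;L^{3/2})$. On $[\varepsilon,T]$, after mollifying in
time, we may therefore test the equations of each solution with the velocity of
the other and with minus the Laplacian of the other director. Using
$\nabla\cdot(\nabla\bd\odot\nabla\bd)
=(\nabla\bd)^\top\Delta\bd+\frac12\nabla|\nabla\bd|^2$, we obtain
\begin{equation}\label{cross}
\frac d{dt}\big((\bu,\tu)+(\nabla\bd,\nabla\td)\big)
=-2(\nabla\bu,\nabla\tu)-(\bh,\Delta\td)-(\tbh,\Delta\bd)+I,
\end{equation}
where
\begin{align*}
I&=-(\bu\cdot\nabla\bu,\tu)-(\tu\cdot\nabla\tu,\bu)
+(\tu\cdot\nabla\br,\Delta\bd)-(\bu\cdot\nabla\br,\Delta\td)\\
&=(\bv\cdot\nabla\bu,\bv)+(\bv\cdot\nabla\br,\Delta\bd)
+(\nabla\bu,\nabla\br\odot\nabla\br).
\end{align*}
Hence $|I|\le C\lambda E$. The same computation with $(\tu,\td)=(\bu,\bd)$ gives
equality in \eqref{energy} for the regular solution. With \eqref{lam}, it
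follows that $\nabla\bu$, $\bh$ and $\Delta\bd$ lie in $L^2(0,T;L^2)$, so
\eqref{cross} can be integrated from $0$. Adding the two energy relations and
subtracting the integral of \eqref{cross}, we get for almost every $t$
\begin{equation}\label{rel}
\tfrac12\|(\bv,\nabla\br)(t)\|_{L^2}^2+\int_0^t(\bg,\Delta\br)\,ds
\le C\int_0^t\lambda E\,ds .
\end{equation}

Now
\[
\Delta\br=\bg-\big(|\nabla\br|^2+2\nabla\bd:\nabla\br\big)\td-|\nabla\bd|^2\br,
\qquad \bg\cdot\td=-\bh\cdot\td=-\bh\cdot\br .
\]
Using $|\br|\le2$, $H^1\hookrightarrow L^6$ and \eqref{lam}, we deduce
\begin{align*}
(\bg,\Delta\br)
&\ge\|\bg\|_{L^2}^2-2\|\bh\|_{L^\infty}\big(\|\nabla\br\|_{L^2}^2
+\|\nabla\bd\|_{L^3}\|\nabla\br\|_{L^2}\|\br\|_{L^6}\big)\\
&\qquad-\|\bg\|_{L^2}\|\nabla\bd\|_{L^\infty}\|\nabla\bd\|_{L^3}\|\br\|_{L^6}\\
&\ge\tfrac12\|\bg\|_{L^2}^2-C\lambda E .
\end{align*}
Finally, $\partial_t\br+\tu\cdot\nabla\br=\bg-\bv\cdot\nabla\bd$, and testing
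with $\br$ gives
\[
\tfrac12\|\br(t)\|_{L^2}^2\le\int_0^t\big(\tfrac12\|\bg\|_{L^2}^2
+C\lambda E\big)\,ds .
\]
Adding this to \eqref{rel}, we arrive at $E(t)\le C\int_0^t\lambda E\,ds$. Since
$E$ is bounded and $\lambda$ is integrable, Gr\"onwall's inequality gives $E=0$.
Thus $(\tu,\td)=(\bu,\bd)$, and the two pressures have the same gradient. This
proves Theorem \ref{T2}. \qed

\end{document}
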